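\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle_n}

\begin{document}

\title{Persistent Mini-Batches Solve Phase Retrieval\\ from Linearly Many Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a gradient method can exactly minimize the least-squares loss of real phase retrieval when the number $n$ of Gaussian samples is proportional to the dimension $d$. Earlier guarantees for this loss need $n\gtrsim d\log d$, and below that order the loss has regions from which gradient flow never escapes. We show that mini-batching removes the logarithm. We consider stochastic gradient descent (SGD) with persistent batches, in which each mini-batch is kept for many consecutive small steps. If $n\ge Cd$, then from any initial point of norm between $1/d$ and $2$, after a polynomially long warm-up by ordinary mini-batch SGD, the iterates converge linearly to the ground truth with high probability. The loss is not truncated, reweighted or overparametrized, and no noise is injected. A batch may contain any fixed fraction of the data below one, for instance $99\%$. This gives the optimal order of sample complexity, and it proves that sampling noise can escape true local minima that trap full-batch descent. The warm-up alone attains error $o(1)$ in polynomial time when $n/d\to\infty$, as Liu, Wang and Wu predicted for perturbed gradient descent.
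\end{abstract}

\section{Introduction}

A common explanation for the success of stochastic gradient methods is that sampling noise carries the iterates out of bad local minima. Proofs of this effect are scarce, especially proofs that a standard statistical problem can be solved from fewer samples because of it. We give such a proof for phase retrieval, that is, for the problem
\begin{equation}\label{eq:loss}
\min_{w\in\RR^d} L(w):=\frac1{4n}\sum_{j=1}^n\big((w^\top x_j)^2-y_j^2\big)^2,\qquad y_j=x_j^\top w^*.
\end{equation}
Only $x_j$ and $y_j^2$ are observed, so the goal is to recover $w^*$ up to sign. Problem \eqref{eq:loss} is also the training problem for one neuron with quadratic activation.

\begin{assumption}\label{ass}
The vectors $x_1,\dots,x_n$ are independent $\mathcal N(0,I_d)$, and $w^*$ is a fixed unit vector.
\end{assumption}

\paragraph{Gradient Descent and Landscape.}
Order $d$ samples are necessary for recovery. The known guarantees for \eqref{eq:loss} lose at least a logarithm. The landscape is benign for $n\gtrsim d\log^3d$ by Sun, Qu and Wright \cite{SQW}, and for $n\gtrsim d\log d$ by Cai, Huang, Li and Wang \cite{CHLW}. Randomly initialized gradient descent converges quickly for $n\gtrsim d\log^{13}d$ \cite{CCFM}. One-pass SGD also uses $d\operatorname{polylog}d$ samples \cite{BGJ}.

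Liu, Wang and Wu \cite{LWW} located the difficulty. When $n=o(d\log d)$, the samples with the largest labels destroy both convexity and one-point convexity in a shrinking ball around $w^*$. One-point convexity survives on an annulus as soon as $n=\omega(d)$. They predicted that (perturbed) gradient descent then reaches an $o(1)$-loss solution in polynomial time, and they observed that one-point convexity cannot give exact convergence.

Linear sample size has been reached by changing the problem or leaving gradient methods. Examples are truncated gradients \cite{CC,KO}, other losses \cite{CHLW2}, Kaczmarz projections \cite{TV} and message passing \cite{CSX}. Recently McRae \cite{McRae} obtained a benign landscape at $n\gtrsim d$ by replacing $w$ with a matrix of about $\log d$ columns. Kova\v{c}evi\'c, Ji, Wu, Soltanolkotabi and Mondelli \cite{KJWSM} proved exact recovery by gradient descent at $n\gtrsim d$ after truncating the activation. Both papers leave \eqref{eq:loss} itself open.

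\paragraph{Stochasticity.}
Statistical physics suggests another route. Gradient flow for phase retrieval can be trapped in spurious minima \cite{SM}. Mignacco, Urbani and Zdeborov\'a \cite{MUZ} found, by simulation and dynamical mean-field theory, that stochastic algorithms recover the signal in regimes where gradient descent does not. Among them is \emph{persistent} SGD \cite{MKUZ}, in which a sample stays in or out of the batch for a macroscopic time. See also \cite{KU} for another model and \cite{FMS} for batch reuse in practice. To our knowledge, no gain in sample complexity has been proved for \eqref{eq:loss}. The escape theorem of \cite{KLY} assumes one-point convexity of a smoothed loss and reaches only a neighborhood of the minimizer. This leaves the following question.
\begin{center}
\textit{Can mini-batch gradients of the unmodified loss \eqref{eq:loss} recover $w^*$ exactly\\ from $n=O(d)$ samples, in polynomial time and without a good initial point?}
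\end{center}

\paragraph{Our Contributions.}
We answer this question in the affirmative.
\begin{itemize}
\item Section \ref{sec:trap} records the obstruction. For $n\le cd\log d$, there is an open set near $w^*$ from which no descent path for $L$ reaches $\pm w^*$.
\item Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}. For $n\ge Cd$, SGD with persistent batches converges linearly to $\pm w^*$ after a warm-up. It does so even when started inside that set.
\end{itemize}
The mechanism is simple. Near $w^*$, a sample with a large label can be fitted with the wrong sign, and its own term in the loss holds it there. While that sample is out of the batch, the other samples correct its sign, however high the barrier was. The work lies in proving that these corrections are not undone. For this we use a Lyapunov function that is flat across each wrong well, together with an ``impulse trick'' (Section \ref{sec:impulse}) that controls the interaction between samples without any incoherence bound on the iterates.

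\subsection{Notations}
We write $\alpha=n/d$ and $\dist(w)=\min\{\|w-w^*\|,\|w+w^*\|\}$. The matrix $X\in\RR^{n\times d}$ has rows $x_j^\top$. For $A\subset[n]$, $X_A$ and $v_A$ are the restrictions of $X$ and of $v\in\RR^n$ to $A$. The norm $\|\cdot\|$ is the Euclidean or the operator norm. The letters $C,c$ denote positive constants that depend only on the algorithm parameters $\rho,h$ introduced below, and may change from line to line. In the proofs, $o(1)$ is a quantity bounded by a function of $(\alpha,\rho,h)$ that tends to zero as $\alpha\to\infty$.

\section{A Trap for Full-Batch Descent}\label{sec:trap}

Fitting sample $j$ with the wrong sign costs the other samples a loss of order $y_j^2/d$. Changing the sign back means crossing a barrier of height $y_j^4/(4n)$. The barrier wins once $y_j^2$ is large compared with $n/d$. The next statement makes this precise. It uses the adversarial direction of \cite{LWW} and is included for comparison.

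\begin{proposition}\label{prop:trap}
There are absolute constants $c,C$ such that, for $d\ge C$ and $d\le n\le cd\log d$, the following holds with probability at least $1-C/d$. Some open sublevel set of $L$ has a connected component $\mathcal T$ that contains a point within $C\sqrt{\log d/d}$ of $w^*$, while $\dist(w)\ge\sqrt{\log d/(3d)}$ for all $w\in\mathcal T$.
\end{proposition}

The set $\mathcal T$ contains a spurious local minimizer. Gradient flow cannot leave $\mathcal T$, and neither can gradient descent with a small enough step size. The proof is in Appendix \ref{app:trap}.

\section{Exact Recovery by Persistent SGD}\label{sec:main}

\begin{definition}[Persistent SGD]
Fix a batch fraction $\rho\in(0,1)$. A \emph{mask} is a vector $\omega\in\{0,1/\rho\}^n$ with independent entries, $\PP(\omega_j=1/\rho)=\rho$, drawn independently of the data. Its mini-batch loss is
\[
L_\omega(w)=\frac1{4n}\sum_{j=1}^n\omega_j\big((w^\top x_j)^2-y_j^2\big)^2 .
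\]
SGD with step size $\eta$ and \emph{persistence} $k$ is the iteration $w_{t+1}=w_t-\eta\nabla L_{\omega(t)}(w_t)$, where a new independent mask is drawn every $k$ steps.
\end{definition}

Persistence $1$ is ordinary mini-batch SGD. With persistence $\lceil h/\eta\rceil$, each batch is followed for a time of about $h$ in the units of gradient flow. In \cite{MKUZ,MUZ} samples enter and leave the batch asynchronously, whereas we refresh the whole batch at once. In all statements below, the initial point may depend on the data but not on the masks.

\begin{theorem}[Main Result]\label{thm:main}
Fix any $\rho\in(0,1)$ and $h>0$. Let $Cd\le n\le d^2$, $\eta=d^{-100}$ and $t_1=\eta^{-2}$. From any $w_0$ with $1/d\le\|w_0\|\le2$, run $t_1$ steps with persistence $1$, and then continue with persistence $\lceil h/\eta\rceil$. With probability at least $1-C/d$, for all $\varepsilon\in(0,1)$,
\[
\dist(w_t)\le\varepsilon\qquad\text{for all } t\ge t_1+C\eta^{-1}\log(d/\varepsilon).
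\]
\end{theorem}

The theorem covers the usual initialization $w_0\sim\mathcal N(0,I_d/d)$. After the warm-up, only $O(\log(d/\varepsilon))$ batches are needed. We have not tried to optimize the powers of $d$.

Together, Proposition \ref{prop:trap} and Theorem \ref{thm:main} separate the two methods for $Cd\le n\le cd\log d$. On the same data and from the same point, gradient flow never converges to $\pm w^*$, while persistent SGD does. Any fixed $\rho<1$ and any fixed $h>0$ suffice.

Theorem \ref{thm:main} combines a global statement with a local one.

\begin{theorem}[Warm-Up]\label{thm:warm}
Let $Cd\le n\le d^2$, $\eta=d^{-100}$, $t_1=\eta^{-2}$ and $1/d\le\|w_0\|\le2$. With probability at least $1-C/d$, ordinary mini-batch SGD satisfies
\[
\dist(w_{t_1})\le\max\big\{\exp(-\alpha^{1/5}/20),\,d^{-1/2}\big\}.
\]
\end{theorem}

For $n=\omega(d)$ the error, and hence the population loss, tends to zero. This confirms the prediction of \cite{LWW}, with sampling noise as the perturbation. Its proof uses known ideas on escaping saddles \cite{GHJY,Jin,DKLH}. The new part of the paper is the next theorem, which applies inside the ball where one-point convexity fails.

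\begin{theorem}[Local Exact Convergence]\label{thm:local}
There is $r_0>0$, depending only on $\rho$, with the following property. Let $Cd\le n\le d^2$, $\eta\le d^{-7}$ and $\dist(w_0)\le r_0$. With probability at least $1-C/d$, SGD with persistence $\lceil h/\eta\rceil$ satisfies
\[
\dist(w_t)\le d^{C}e^{-c\eta t}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

Optimizing a batch of one sample to convergence is a Kaczmarz step, so the local result of \cite{TV} can be read as the opposite extreme of Theorem \ref{thm:local}. A Kaczmarz step treats large and small labels alike. Here every batch loss can have traps of its own, and convergence comes from changing the batch.

\section{Proofs}

\subsection{The Impulse Trick}\label{sec:impulse}

Write $\delta=w-w^*$ and $u_j=x_j^\top\delta$. Then
\begin{equation}\label{eq:grad}
\nabla L_\omega(w)=\frac1n\sum_j\omega_jg_j(u_j)x_j,\qquad g_j(u)=u(u+y_j)(u+2y_j).
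\end{equation}
The nonlinear part of this force has no useful pointwise bound. While sample $j$ is out of the batch, nothing prevents $u_j$ from being as large as a power of $d$. When it returns, it exerts a huge force on every other sample.

We therefore integrate first. The time integral of the nonlinear force has the form $X^\top\beta$, and we will see that $\|\beta\|_1$ is essentially quadratic in the error. Its effect on the \emph{other} samples is $G\beta$, where $G$ is the matrix $XX^\top$ with its diagonal set to zero. The following lemma shows that this effect is small on every small set. Its proof uses the block decomposition of \cite{CRT}.

\begin{lemma}\label{lem:impulse}
Suppose $\|X_AX_A^\top/d-I\|\le\Delta\le1/2$ whenever $|A|\le2s$. Then for all $\beta\in\RR^n$ and all $|A|\le s$,
\[
\|(G\beta)_A\|\le6\Delta\sqrt d\,\Big(\|X^\top\beta\|+\sqrt{d/s}\,\|\beta\|_1\Big).
\]
\end{lemma}
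\begin{proof}
Split $\beta$ into blocks $\beta^{(0)},\beta^{(1)},\dots$ of at most $s$ entries, in decreasing order of absolute value. Then $\sum_{k\ge1}\|\beta^{(k)}\|\le\|\beta\|_1/\sqrt s$, and so
\[
\sqrt{d/2}\,\|\beta^{(0)}\|\le\|X^\top\beta^{(0)}\|\le\|X^\top\beta\|+\sqrt{3d/2}\,\|\beta\|_1/\sqrt s .
\]
A principal submatrix of $G$ of size at most $2s$ has norm at most $2d\Delta$. Hence $\|(G\beta)_A\|\le2d\Delta\sum_{k\ge0}\|\beta^{(k)}\|$, which gives the claim.
\end{proof}

\subsection{Proof Sketch of Theorem \ref{thm:local}}

The full proof is in Appendix \ref{app:local}. Call a sample an outlier if $|y_j|$ exceeds about $\alpha^{1/10}$. The other samples in a batch act on $\delta$ almost like the population Hessian $2I+4w^*w^{*\top}$. The outliers are few, so they are nearly orthogonal. Each outlier therefore follows approximately the scalar equation
\[
\dot u_j=-\frac dn\,\omega_jg_j(u_j)-2u_j .
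\]
Take $y_j>0$. The first term increases $|u_j|$ only on the interval $(-2y_j,-y_j)$. We modify $\frac12\|\delta\|^2$ so that it is flat along each of these intervals. The resulting function $V$ is comparable to $\|\delta\|^2$, and no batch can increase it appreciably.

Now consider a time window of constant length. Each sample is absent throughout the window with constant probability, independently of the current iterate. For an absent sample only the term $-2u_j$ remains, so its share of $V$ decays. Thus $V$ contracts in expectation. To make this rigorous we replace $u_j$ by $u_j+(G\beta)_j$, which removes the uncontrolled forces from the scalar equation. Lemma \ref{lem:impulse} bounds the cost of the replacement.

\subsection{Proof Sketch of Theorem \ref{thm:warm}}

The full proof is in Appendix \ref{app:warm}. Away from $\pm w^*$, either the gradient is large or the curvature in direction $w^*$ is negative. The sampling noise has at least inverse-polynomial variance in every direction. So the iterates keep moving, and the expected loss keeps falling, until they enter the ball of radius $r_0$. One-point convexity then brings them to the stated accuracy.

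\subsection{Proof of Theorem \ref{thm:main}}

For large $\alpha$, Theorem \ref{thm:warm} gives $\dist(w_{t_1})\le r_0$. The later masks are independent of the data and of $w_{t_1}$. Apply Theorem \ref{thm:local} from $w_{t_1}$. \qed

\section{Conclusion}

The least-squares loss for phase retrieval can be minimized exactly, in polynomial time, from $O(d)$ samples by mini-batch gradient steps. The spurious minima that obstruct full-batch descent below $d\log d$ samples do not obstruct persistent SGD.

Three questions remain open here. We do not prove exact recovery for SGD with a fresh batch at every step. We do not know whether the warm-up can be dropped. We also give no running-time bound for noiseless full-batch descent at linear sample size.

\appendix

\section{Preliminary Estimates}\label{app:prelim}

In Appendices \ref{app:prelim}--\ref{app:warm}, $\alpha$ is larger than a constant depending on $(\rho,h)$. Since $n\le d^2$, we have $d\ge\alpha$, so $d$ is large too. Set
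\[
K=\lceil\alpha^{1/10}\rceil,\qquad \cB=\{j:|y_j|\le K\},\qquad \cI=[n]\setminus\cB,\qquad r_*=\max\{e^{-K^2/20},d^{-1/2}\}.
\]
Call a mask \emph{good} if
\[
\|H_\omega-H_*\|\le\alpha^{-1/5},\qquad\text{where}\quad H_\omega=\frac2n\sum_{j\in\cB}\omega_jy_j^2x_jx_j^\top,\quad H_*=2I+4w^*w^{*\top}.
\]

\begin{lemma}\label{lem:event}
Let $\Delta(s)=\sqrt\alpha\,(s/n)^{1/3}$. With probability at least $1-C/d$, the data satisfy:
\begin{enumerate}
\item[(a)] $\frac1n\sum_je^{y_j^2/5}\le2$;
\item[(b)] $\|X_AX_A^\top/d-I\|\le C\big(\Delta(|A|)+\Delta(|A|)^2\big)$ for all nonempty $A\subset[n]$;
\item[(c)] given the data, a mask is good with probability at least $1-e^{-d}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Chebyshev's inequality, since $e^{y^2/5}$ has mean $\sqrt{5/3}$ and finite variance.

For (b), apply (T1) of Appendix \ref{app:tools} with $t=2\sqrt{s\log(en/s)}$ to each of the at most $(en/s)^s$ sets of size $s$. The total failure probability is at most $2\sum_s(s/en)^s\le C/n$. Then use $x\log(e/x)\le Cx^{2/3}$ for $0<x\le1$.

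For (c), the vectors $\sqrt{2\omega_j}\,y_j1_{|y_j|\le K}\,x_j$ are i.i.d.\ with sub-Gaussian norm at most $CK$. Their second moment matrix is $H_*+O(e^{-K^2/4})$. By (T2), $\|H_\omega-H_*\|\le CK^2\alpha^{-1/2}\le\alpha^{-1/5}$ outside an event of joint probability $e^{-3d}$. Markov's inequality gives the conditional statement.
\end{proof}

From now on we fix such data. Replacing $x_j$ by $-x_j$ changes neither $L_\omega$ nor these properties, so we assume $y_j\ge0$. Since $L_\omega$ is even, local statements need only be proved near $w^*$. Part (a) gives, for all $l\ge0$,
\begin{equation}\label{eq:tails}
|\{j:y_j\ge l\}|\le2ne^{-l^2/5},\qquad \frac1n\sum_{y_j>l}y_j^4\le Ce^{-l^2/6},\qquad \max_jy_j^2\le C\log d .
\end{equation}
Part (b) then gives
\begin{equation}\label{eq:norms}
\|X_A\|^2\le C\big(d+n(|A|/n)^{2/3}\big),\qquad \|x_j\|^2=(1+o(1))d,\qquad \sum_{j\in\cI}\frac{u_j^2}{\|x_j\|^2}\le(1+o(1))\|\delta\|^2 .
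\end{equation}
In particular $\|X\|^2\le Cn$. On any ball of constant radius, $L_\omega$, $L$ and their first three derivatives are bounded by $Cd^2\le\Lambda:=d^3$, for every mask. As $\nabla L_\omega(w^*)=0$, we also have $\|\nabla L_\omega(w)\|\le\Lambda\|\delta\|$ there.

The next lemma is a mini-batch form of the one-point convexity in \cite{LWW}.

\begin{lemma}\label{lem:onepoint}
Let $r=\|\delta\|\le1$, $\eta\le d^{-7}$ and $\delta^+=\delta-\eta\nabla L_\omega(w)$.
\begin{enumerate}
\item[(i)] For a good mask, $\frac1n\sum_{j\in\cB}\omega_ju_jg_j(u_j)\ge(2-C\alpha^{-1/5}-Cr^{1/3})r^2$.
\item[(ii)] There is $r_0=r_0(\rho)\in(0,1)$ such that, for a good mask, $\|\delta^+\|^2\le(1-\eta)r^2$ whenever $r_*/2\le r\le r_0$ or $r\le d^{-1/2}$. Moreover, $r\le r_*$ implies $\|\delta^+\|\le r_*$.
\item[(iii)] For every mask, $\|\delta^+\|^2\le(1+C\eta\log d)r^2$.
\end{enumerate}
\end{lemma}
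\begin{proof}
(i) We have $ug_j(u)=2y_j^2u^2+(u^4+3y_ju^3)$. The first part contributes $\delta^\top H_\omega\delta\ge(2-\alpha^{-1/5})r^2$. Let $A=\{j:|u_j|>\sqrt r\}$, so that $|A|\le Cnr$. The second part is at least $-\frac94y_j^2u_j^2$ on $A$, and at least $-3\sqrt r\,y_ju_j^2$ off $A$. For $0\le l\le K$ let $\cB_l=\{j\in\cB:l\le y_j<l+1\}$. By \eqref{eq:tails} and \eqref{eq:norms},
\[
\frac1n\sum_{j\in\cB_l}u_j^2\le C(\alpha^{-1}+e^{-l^2/15})r^2,\qquad
\frac1n\sum_{j\in\cB_l\cap A}u_j^2\le C(\alpha^{-1}+r^{1/3}e^{-l^2/15})r^2 .
\]
Summing over $l$ with weights $(l+1)^2$ shows that the second part contributes at least $-C(K^3/\alpha+r^{1/3})r^2$.

(ii) We always have $ug_j(u)\ge-y_j^4$. For small $r_0$, part (i) and \eqref{eq:tails} give
\[
\langle\nabla L_\omega(w),\delta\rangle\ge\tfrac32r^2-Ce^{-K^2/6}\ge r^2\qquad\text{if }r_*/2\le r\le r_0 .
\]
If $r\le d^{-1/2}$, then $|u_j|\le2\le y_j$ on $\cI$. These samples then contribute nonnegative terms, and the lower bound $r^2$ holds again. In both cases $\|\delta^+\|^2\le(1-2\eta+\eta^2\Lambda^2)r^2\le(1-\eta)r^2$. Finally, if $r\le r_*/2$ then $\|\delta^+\|\le(1+\eta\Lambda)r\le r_*$.

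(iii) Use $ug_j(u)\ge-\frac14y_j^2u^2$, $\max_jy_j^2\le C\log d$ and $\|X\|^2\le Cn$.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{app:local}

A \emph{window} is a block of $k_0=\lceil6/h\rceil$ consecutive batches. Its duration is $T=k_0\eta\lceil h/\eta\rceil$, and $6\le T\le C$. A given sample is absent from every batch of a window with probability $p=(1-\rho)^{k_0}$.

We build the Lyapunov function in the variable $\sigma=-u/y_j$, in which the harmful interval is $(1,2)$. Let $\varpi$ be the continuous function that equals $1$ on $(-\infty,\frac12]\cup[3,\infty)$, equals $0$ on $[1,2]$, and is linear on the two remaining intervals. Let $\theta$ be smooth and nonincreasing, with $\theta=1$ on $(-\infty,\frac14]$ and $\theta=0$ on $[\frac12,\infty)$. For $0<a\le1$ define
\begin{align*}
\Phi(\sigma)&=\int_0^\sigma z\,\varpi(z)\,dz, & \Phi_1&=\theta\Phi+(\Phi-\Phi(2))1_{[2,\infty)},\\
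\varphi_a&=\Phi-(1-a)\Phi_1, & \kappa_a(\sigma)&=\varphi_a(\sigma)-a\sigma^2/2 .
\end{align*}

\begin{lemma}\label{lem:pot}
For all $\sigma\in\RR$ and $0<a\le1$:
\begin{enumerate}
\item[(i)] $a\sigma^2/72\le\varphi_a(\sigma)\le\Phi(\sigma)\le\sigma^2/2$;
\item[(ii)] $0\le a\Phi_1(\sigma)\le2\sigma\varphi_a'(\sigma)$, and $\varphi_a'=0$ on $[1,2]$;
\item[(iii)] $\kappa_a=0$ on $(-\infty,\frac14]$, and $\kappa_a'$ is supported in $[\frac14,3]$ and Lipschitz, uniformly in $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Phi=\sigma^2/2$ for $\sigma\le\frac12$, $\Phi\ge\frac18$ on $[\frac12,3]$, and $\Phi\ge\frac18+(\sigma^2-9)/2$ for $\sigma\ge3$. So $\Phi\ge\sigma^2/72$. Together with $0\le\Phi_1\le\Phi$, this gives (i).

For (ii), consider three ranges. If $\sigma\le\frac12$, then $\varphi_a=(1-(1-a)\theta)\sigma^2/2$, so $\sigma\varphi_a'\ge a\sigma^2$. On $[\frac12,2]$, we have $\Phi_1=0$ and $\varphi_a=\Phi$. If $\sigma\ge2$, then $\varphi_a'=a\Phi'$, and $\Phi_1\le\sigma\Phi'$ because $\Phi'$ is nondecreasing there.

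Part (iii) follows from the same formulas and $\Phi'(2)=0$.
\end{proof}

Define
\[
V(\delta)=\frac12\|\delta\|^2+\sum_{j\in\cI}\frac{y_j^2}{\|x_j\|^2}\,\kappa_1(-u_j/y_j).
\]
Since $-\frac{35}{72}\sigma^2\le\kappa_1\le0$, \eqref{eq:norms} gives
\begin{equation}\label{eq:equiv}
\|\delta\|^2/80\le V(\delta)\le\|\delta\|^2/2 .
\end{equation}
The theorem rests on the following lemma, which we prove in Appendix \ref{app:window}.

\begin{lemma}\label{lem:window}
Suppose a window starts at $\delta(0)$ with $\|\delta(0)\|\le r_*$ and ends at $\delta(T)$. Let $\mathcal G$ be the event that all its masks are good. Then, averaging over these masks,
\[
\EE\big[V(\delta(T))1_{\mathcal G}\big]\le(1-p/2)\,V(\delta(0)).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:local}]
With probability at least $1-Ce^{-d}\log d$, the first $C\log d$ masks are good. By Lemma \ref{lem:onepoint}(ii), the iterates are then in the ball $\|\delta\|\le r_*$ at the end of these batches. Divide the remaining time into windows. Let $V_k$ be the value of $V$ at the start of window $k\ge0$ if the iterates have not yet left this ball, and let $V_k=0$ otherwise.

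By Lemma \ref{lem:onepoint}(iii), within one window $\|\delta\|^2$ grows by a factor of at most $d^C$, up to and including an exit from the ball. A window contains a bad mask with probability at most $k_0e^{-d}$. Lemma \ref{lem:window} and \eqref{eq:equiv} therefore give
\[
\EE V_{k+1}\le(1-p/2+d^Ce^{-d})\,\EE V_k\le(1-p/4)\,\EE V_k .
\]
A first exit during window $k$ requires both a bad mask and $V_k\ge d^{-C}$. Its probability is at most $d^Ce^{-d}\,\EE V_k$, and the sum over $k$ is at most $1/d$. By Markov's inequality and a union bound, $V_k\le d(1-p/8)^k$ for all $k$ with probability at least $1-C/d$. Using \eqref{eq:equiv} and the growth bound within windows once more, we obtain $\|\delta_t\|\le d^Ce^{-c\eta t}$ for all $t$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:window}}\label{app:window}

Let $r=\|\delta(0)\|$. If $r\le d^{-1/2}$, then on $\mathcal G$ Lemma \ref{lem:onepoint}(ii) gives $V(\delta(T))\le40e^{-6}V(\delta(0))$, which suffices. So assume $d^{-1/2}<r\le e^{-K^2/20}$. Then any fixed positive power of $r$, times any fixed power of $\alpha$, is $o(1)$.

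Fix masks in $\mathcal G$. Interpolate the iterates linearly in the time $\tau=\eta t\in[0,T]$. Except at the grid points,
\begin{equation}\label{eq:ode}
\dot\delta=-\frac1n\sum_j\omega_jg_j(u_j)x_j+\varrho,\qquad\|\varrho\|\le\eta\Lambda^2\le r^2 .
\end{equation}
Set
\[
Y=r^{-1/40}>K,\qquad s=\lceil rd\rceil,\qquad \cI_r=\{j:K<y_j\le Y\}.
\]
By Lemma \ref{lem:event}(b), Lemma \ref{lem:impulse} applies with $\Delta=r^{1/4}$. By \eqref{eq:tails},
\begin{equation}\label{eq:top}
\frac1d\sum_{y_j>Y}y_j^4\le r^3 .
\end{equation}
Let $[0,\tau_*]$ be the largest initial subinterval of $[0,T]$ on which $\|\delta\|\le10e^{T/2}r$. Steps 1--3 take place on this interval. Step 4 shows that $\tau_*=T$.

\paragraph{Step 1: Bound the nonlinear impulse.}
Define
\[
H=\frac2n\sum_{y_j\le Y}\omega_jy_j^2x_jx_j^\top,\qquad
\beta_j(\tau)=\frac1n\int_0^\tau\omega_j\big(g_j(u_j)-2y_j^2u_j1_{y_j\le Y}\big).
\]
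Then $\dot\delta=-H\delta-X^\top\dot\beta+\varrho$. Since $\|H\|\le CY^2$, integration gives $\|X^\top\beta\|\le CY^2r$.

To bound $\|\beta\|_1$, start from $ug_j(u)\ge\frac12u^4-\frac52y_j^2u^2$. It gives the first of the two inequalities
\begin{align*}
u^4&\le4ug_j(u)+10Y^2u^2+25y_j^41_{y_j>Y},\\
\big|g_j(u)-2y_j^2u1_{y_j\le Y}\big|&\le C\big(Yu^2+u^4+y_j^41_{y_j>Y}\big),
\end{align*}
and the second follows by expanding $g_j$. By \eqref{eq:ode},
\[
\int_0^\tau\frac1n\sum_j\omega_ju_jg_j(u_j)=\frac{r^2-\|\delta(\tau)\|^2}2+\int_0^\tau\langle\delta,\varrho\rangle\le r^2 .
\]
With $\|X\|^2\le Cn$ and \eqref{eq:top}, these bounds give $\|\beta\|_1\le CY^2r^2$. Put $e=G\beta$. Lemma \ref{lem:impulse} yields
\begin{equation}\label{eq:e}
\|e_A\|\le CY^2r^{5/4}\sqrt d=Cr^{6/5}\sqrt d\qquad\text{for all }|A|\le s .
\end{equation}

\paragraph{Step 2: Derive a scalar equation for each outlier.}
Let $v=u+e$, so that $v(0)=u(0)$ and
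\[
\dot v_j=-x_j^\top H\delta-\|x_j\|^2\dot\beta_j+x_j^\top\varrho .
\]
Write $H\delta=H_\omega\delta+X^\top b$, where $b_j=\frac2n\omega_jy_j^2u_j1_{j\in\cI_r}$. For $j\in\cI_r$ we have $b_j+\dot\beta_j=\omega_jg_j(u_j)/n$. Hence, for $j\in\cI_r$,
\begin{equation}\label{eq:scalar}
\dot v_j=-\frac{\|x_j\|^2}n\,\omega_jg_j(u_j)-2u_j+f_j,
\end{equation}
where
\[
f_j=-x_j^\top(H_\omega-H_*)\delta-4y_j\langle w^*,\delta\rangle+x_j^\top\varrho-(Gb)_j .
\]
We claim that
\begin{equation}\label{eq:f}
\|f_A\|\le o(1)\,r\sqrt d\qquad\text{for all }A\subset\cI_r\text{ with }|A|\le s .
\end{equation}
On $A$, the first three terms of $f$ have norms at most $C\alpha^{-1/5}r\sqrt d$, $C\sqrt s\,Yr$ and $Cr^2\sqrt d$. For the last term, split $\cI_r$ into the levels $\{l<y_j\le l+1\}$, for integers $K\le l\le Y$. The restriction of $b$ to level $l$ has norm at most $Cl^2r\sqrt d/n$. By Lemma \ref{lem:event}(b) and \eqref{eq:tails}, the block of $G$ between $A$ and level $l$ has norm at most $Cd\sqrt\alpha\,(r^{1/3}+e^{-l^2/15})$. Therefore
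\[
\|(Gb)_A\|\le C\alpha^{-1/2}r\sqrt d\sum_{K\le l\le Y}l^2\big(r^{1/3}+e^{-l^2/15}\big)\le C\alpha^{-1/2}r\sqrt d,
\]
which proves \eqref{eq:f}.

We will apply these bounds to the time-dependent set
\[
A_\tau=\{j\in\cI_r:\max(|u_j|,|v_j|)\ge y_j/4\}.
\]
Any $A\subset A_\tau$ with $|A|\le s$ satisfies $\|y_A\|\le4(\|u_A\|+\|v_A\|)\le Cr\sqrt d$, by \eqref{eq:norms} and \eqref{eq:e}. Thus $|A|\le\|y_A\|^2\le Cr^2d<s$. So $A_\tau$ has no subset of size $s$, and
\begin{equation}\label{eq:active}
|A_\tau|<s,\qquad\|y_{A_\tau}\|\le Cr\sqrt d,\qquad\sum_{j\in A_\tau}\frac{v_j^2}{\|x_j\|^2}\le\|\delta\|^2+o(1)r^2 .
\end{equation}

\paragraph{Step 3: Show that a weighted potential barely increases.}
Let $\cJ$ be the set of samples absent from every batch of the window. Set $a=a(\tau)=e^{\tau-T}$ and
\[
\chi_j(\tau,z)=y_j^2\kappa_{a(\tau)}(-z/y_j),\qquad
\Psi(\tau)=\frac a2\|\delta\|^2+\sum_{j\in\cI_r\setminus\cJ}\frac{\chi_j(\tau,v_j)}{\|x_j\|^2}.
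\]
Write $\chi_j'$ for $\partial_z\chi_j$. By Lemma \ref{lem:pot}(iii), $\chi_j'$ is $C$-Lipschitz in $z$ and $|\chi_j'|\le Cy_j$. For $j\in\cI_r\setminus A_\tau$, the function $\chi_j$ and its derivatives vanish at both $u_j$ and $v_j$.

Differentiate $\Psi$ using \eqref{eq:ode} and \eqref{eq:scalar}. We bound the samples in $\cB$ by Lemma \ref{lem:onepoint}(i), and those with $y_j>Y$ by $ug_j(u)\ge-y_j^4$ and \eqref{eq:top}. The samples in $\cJ$ have $\omega_j=0$. This gives
\begin{equation}\label{eq:dPsi}
\dot\Psi\le-\frac32a\|\delta\|^2+S_1+S_2+o(1)r^2,
\end{equation}
where
\begin{align*}
S_1&=-\frac1n\sum_{j\in\cI_r\setminus\cJ}\omega_jg_j(u_j)\big[au_j+\chi_j'(\tau,v_j)\big],\\
S_2&=\sum_{j\in A_\tau\setminus\cJ}\frac{\partial_\tau\chi_j(\tau,v_j)+\chi_j'(\tau,v_j)(-2v_j+2e_j+f_j)}{\|x_j\|^2}.
\end{align*}

\emph{Bound $S_1$.} With $\sigma=-u/y_j$, Lemma \ref{lem:pot}(ii) gives
\[
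g_j(u)\big[au+\chi_j'(\tau,u)\big]=y_j^4\,\sigma\varphi_a'(\sigma)\,(1-\sigma)(2-\sigma)\ge0 .
\]
Choose a constant $C_1\ge2$ such that $e^{-T}C_1y_j\ge\sup|\chi_j'|$. If $|u_j|\ge C_1y_j$, then $g_j(u_j)$ and $au_j+\chi_j'(\tau,v_j)$ both have the sign of $u_j$, so this term of $S_1$ is nonpositive. Otherwise $|g_j(u_j)|\le Cy_j^3$, and replacing $v_j$ by $u_j$ changes the term by at most $Cy_j^3|e_j|1_{j\in A_\tau}/n$. By \eqref{eq:e} and \eqref{eq:active},
\[
S_1\le\frac CnY^2\,\|y_{A_\tau}\|\,\|e_{A_\tau}\|\le Cr^{2.15}.
\]

\emph{Bound $S_2$.} With $\sigma=-z/y_j$, the identity $\dot a=a$ and Lemma \ref{lem:pot}(ii) give
\[
\partial_\tau\chi_j-2z\chi_j'=y_j^2\Big(a\Phi_1(\sigma)-2\sigma\varphi_a'(\sigma)+\frac32a\sigma^2\Big)\le\frac32az^2 .
\]
By \eqref{eq:e}, \eqref{eq:f} and \eqref{eq:active},
\[
S_2\le\frac32a\sum_{j\in A_\tau}\frac{v_j^2}{\|x_j\|^2}+\frac Cd\|y_{A_\tau}\|\big(\|e_{A_\tau}\|+\|f_{A_\tau}\|\big)\le\frac32a\|\delta\|^2+o(1)r^2 .
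\]
The leading terms in \eqref{eq:dPsi} cancel, and we conclude that
\begin{equation}\label{eq:mono}
\Psi(\tau)\le\Psi(0)+o(1)r^2\qquad\text{on }[0,\tau_*].
\end{equation}

\paragraph{Step 4: Compare the endpoints.}
Lemma \ref{lem:pot}(i), \eqref{eq:norms} and \eqref{eq:active} give
\[
\Psi(\tau)\ge\frac a{72}\|\delta\|^2-o(1)r^2,\qquad 0\le\Psi(0)\le(1+o(1))r^2 .
\]
The bounds on $\Psi(0)$ hold for every set $\cJ$. By \eqref{eq:mono}, $\|\delta(\tau_*)\|^2\le73e^Tr^2$. Hence $\tau_*=T$.

At time $T$ we have $a=1$. Replacing $v_j$ by $u_j$ in $\Psi(T)$ costs at most $Cd^{-1}\|y_{A_T}\|\|e_{A_T}\|=o(1)r^2$. The terms of $V$ that are missing from $\Psi$ are nonpositive, since $\kappa_1\le0$. So on $\mathcal G$,
\begin{equation}\label{eq:end}
V(\delta(T))\le\Psi(0)+o(1)r^2 .
\end{equation}

It remains to average $\Psi(0)$, which depends on the masks only through $\cJ$. Let $\Psi^\emptyset$ be its value when $\cJ=\emptyset$. Each sample lies in $\cJ$ with probability $p$, so
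\[
\EE\Psi(0)=p\,\frac{e^{-T}}2r^2+(1-p)\Psi^\emptyset .
\]
With $a=e^{-T}$ and all quantities evaluated at time $0$,
\[
\Psi^\emptyset=\frac a2\Big(r^2-\sum_{j\in\cI_r}\frac{u_j^2}{\|x_j\|^2}\Big)+\sum_{j\in\cI_r}\frac{y_j^2\varphi_a(-u_j/y_j)}{\|x_j\|^2}.
\]
The bracket is at least $-o(1)r^2$ by \eqref{eq:norms}, and $\varphi_a\le\varphi_1$. So replacing $a$ by $1$ lowers this expression by at most $o(1)r^2$. The result differs from $V(\delta(0))$ only by the terms with $y_j>Y$. These are $O(r^3)$, by \eqref{eq:top} and because $\kappa_1$ is bounded. Thus $\Psi^\emptyset\le V(\delta(0))+o(1)r^2$.

Finally, $e^{-T}r^2/2\le40e^{-6}V(\delta(0))\le V(\delta(0))/10$. Since $\Psi(0)\ge0$ also off $\mathcal G$, \eqref{eq:end} gives
\[
\EE\big[V(\delta(T))1_{\mathcal G}\big]\le\big(1-\tfrac9{10}p+o(1)\big)V(\delta(0))\le(1-p/2)V(\delta(0)).\qquad\qed
\]

\section{Proof of Theorem \ref{thm:warm}}\label{app:warm}

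Write $z_j=x_j^\top w$. We first confine the iterates. For a good mask, $\frac1n\sum_j\omega_jy_j^2z_j^2\ge\frac12\|w\|^2$. By Cauchy--Schwarz, $\frac1n\sum_j\omega_jz_j^4\ge c\|w\|^4$. Since $z^4-y^2z^2\ge\frac12(z^4-y^4)$,
\[
c\|w\|^4-C\le\langle w,\nabla L_\omega(w)\rangle=\frac1n\sum_j\omega_j(z_j^4-y_j^2z_j^2)\le Cd^2\|w\|^4-\tfrac12\|w\|^2 .
\]
Choose a constant $R\ge3$ such that the left side is at least $1$ for $\|w\|\ge R-1$. A good step cannot increase $\|w\|$ when $R-1\le\|w\|\le R$, and cannot decrease it when $\|w\|\le c/d$. Each step has length at most $\eta\Lambda$. So, as long as the masks are good,
\begin{equation}\label{eq:confine}
d^{-2}\le\|w_t\|\le R .
\end{equation}
Let $\cD=\{w:d^{-2}\le\|w\|\le R,\ \dist(w)\ge r_0\}$. We need two lemmas, proved in Appendices \ref{app:saddle} and \ref{app:escape}. The first is a quantitative form of the strict saddle property in \cite{CHLW}, together with a lower bound on the noise.

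\begin{lemma}\label{lem:saddle}
There is $\gamma=\gamma(\rho)>0$ such that, outside a further event of probability $Ce^{-d}$ for the data, every $w\in\cD$ satisfies:
\begin{enumerate}
\item[(i)] $\|\nabla L(w)\|\ge\gamma$ or $\lambda_{\min}(\nabla^2L(w))\le-1$;
\item[(ii)] $\operatorname{Var}_\omega\big(v^\top\nabla L_\omega(w)\big)\ge\Lambda^{-3}$ for every unit vector $v$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:escape}
Start ordinary mini-batch SGD at $w_0\in\cD$. Let $D=\eta^{0.4}$ and $N=\lceil\eta^{-1}\log(1/\eta)\rceil$. Let $\nu$ be the first time that $\|w_t-w_0\|>D$, or $\nu=N$ if this has not happened by time $N$. Then $\EE L(w_\nu)\le L(w_0)-\eta^{0.9}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:warm}]
Apply Lemma \ref{lem:escape} repeatedly until a round ends outside $\cD$. Since $L\ge0$ and $L(w_0)\le\Lambda$, the expected number of rounds is at most $\Lambda\eta^{-0.9}$. With probability at least $1-d^{-2}$ there are at most $\eta^{-0.95}$ rounds, and they take at most $t_1/2$ steps.

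All $t_1$ masks are good with probability at least $1-t_1e^{-d}$. In that case \eqref{eq:confine} shows that the iterates can leave $\cD$ only by reaching $\dist(w)<r_0$. By Lemma \ref{lem:onepoint}(ii), they reach $\dist(w)\le r_*$ within $\lceil\eta^{-1}\log d\rceil\le t_1/2$ further steps, and they stay there until time $t_1$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:saddle}}\label{app:saddle}

Write $\av{\cdot}$ for the average over the samples, and let $Q=\|w\|^2$ and $m=\langle w,w^*\rangle$.

\paragraph{Part (i).}
Suppose that $\|\nabla L(w)\|<\gamma\le1$ and $w^{*\top}\nabla^2L(w)w^*>-1$. Then
\begin{equation}\label{eq:three}
\av{z^4-z^2y^2}\le R\gamma,\qquad|\av{z^3y-zy^3}|\le\gamma,\qquad\av{3z^2y^2-y^4}>-1 .
\end{equation}
The first inequality implies $\av{z^4}\le\av{y^4}+2R\le C$.

Let $\hat z,\hat y$ be $z,y$ clipped to $[-M,M]$, and let $E$ be the event that either is clipped. Then $\av{1_E}\le CM^{-4}$, so $\av{y^41_E}\le CM^{-2}$. For $0\le i\le3$, H\"older's inequality gives
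\[
\av{|z^iy^{4-i}-\hat z^i\hat y^{4-i}|}\le\av{z^4}^{i/4}\av{y^41_E}^{1-i/4}\le CM^{-1/2}.
\]
The same bound holds for Gaussian expectations, where it also holds for $i=4$. Apply (T3) to the five clipped monomials, and use $z^4\ge\hat z^4$. Up to an error $CM^{-1/2}+C_M\alpha^{-1/2}$, uniformly over the points $w$ considered,
\[
\av{z^4}\ge3Q^2,\quad\av{z^3y}=3Qm,\quad\av{z^2y^2}=Q+2m^2,\quad\av{zy^3}=3m,\quad\av{y^4}=3 .
\]
Given $\epsilon>0$, choose $\gamma$ small, then $M$ large, then $\alpha$ large. Now \eqref{eq:three} implies
\[
3Q^2\le Q+2m^2+\epsilon,\qquad|m(Q-1)|\le\epsilon,\qquad Q+2m^2\ge\tfrac23-\epsilon .
\]
For $\epsilon=0$, the case $m=0$ is impossible. So the only solutions with $m^2\le Q$ have $Q=m^2=1$. By compactness of $\{m^2\le Q\le R^2\}$, a small enough $\epsilon$ forces $\dist(w)^2=Q+1-2|m|<r_0^2$. This contradicts $w\in\cD$.

\paragraph{Part (ii).}
Apply (T3) to an even Lipschitz function lying between the indicators of $[-\frac1{20},\frac1{20}]$ and $[-\frac1{10},\frac1{10}]$. It follows that, for every unit vector $\xi$, at most $n/5$ samples have $|x_j^\top\xi|\le\frac1{20}$. Use this for the four directions $w$, $w-w^*$, $w+w^*$ and $v$. At least $n/5$ samples avoid all four exceptional sets. Therefore
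\[
\operatorname{Var}_\omega\big(v^\top\nabla L_\omega(w)\big)=\frac{1-\rho}{\rho n^2}\sum_jz_j^2(z_j-y_j)^2(z_j+y_j)^2(x_j^\top v)^2\ge\frac{c\,r_0^4}{nd^4}\ge\Lambda^{-3}.\qquad\qed
\]

\subsection{Proof of Lemma \ref{lem:escape}}\label{app:escape}

Recall that $\Lambda=\eta^{-0.03}$. Let $S=\eta\,\EE\sum_{t<\nu}\|\nabla L(w_t)\|^2$. Taylor's formula and optional stopping give
\[
\EE L(w_\nu)\le L(w_0)-S+\tfrac12N\eta^2\Lambda^3\le L(w_0)-S+\eta^{0.9}.
\]
It suffices to show that $S\ge2\eta^{0.9}$. Splitting the displacement into its drift and martingale parts gives
\[
\EE\|w_\nu-w_0\|^2\le2N\eta\,S+2N\eta^2\Lambda^2 .
\]
So $S\ge2\eta^{0.9}$ holds whenever the exit event $\{\|w_\nu-w_0\|>D\}$ has probability at least a constant.

Suppose first that $\|\nabla L(w_0)\|\ge\gamma$. Then $\|\nabla L\|\ge\gamma/2$ until the exit. Either the exit has probability at least $1/2$, or $S\ge N\eta\gamma^2/8$. In both cases we are done.

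Otherwise, by Lemma \ref{lem:saddle}(i), $\nabla^2L(w_0)$ has a unit eigenvector $v$ with eigenvalue $-\lambda$, where $1\le\lambda\le\Lambda$. Put $\mu=1+\eta\lambda$ and $\xi_t=v^\top(w_t-w_0)$. For $t<\nu$,
\[
\xi_{t+1}=\mu\xi_t-\eta\,v^\top\nabla L_{\omega(t)}(w_0)-\eta\zeta_t+\eta\epsilon_t .
\]
Here $|\epsilon_t|\le\Lambda D^2$, and $\zeta_t=v^\top(\nabla^2L_{\omega(t)}-\nabla^2L)(w_0)\,(w_t-w_0)$ is a martingale difference with $|\zeta_t|\le2\Lambda D$. Define
\[
Z=\eta\sum_{t<N}\mu^{-t-1}v^\top\nabla L_{\omega(t)}(w_0),\qquad Z'=\eta\sum_{t<\nu}\mu^{-t-1}\zeta_t .
\]
We have $\eta\sum_t\mu^{-t-1}\le1$ and $\mu^{-N}\le\eta^{1/2}$. If there is no exit, solving the recursion gives
\[
|Z|\le\mu^{-N}D+\Lambda D^2+|Z'|\le\eta^{0.7}+|Z'| .
\]
Since $\EE Z'^2\le4\Lambda^2D^2\eta=4\eta^{1.74}$, we have $|Z'|\le\eta^{0.7}$ with probability $1-o(1)$.

On the other hand, Lemma \ref{lem:saddle}(ii), applied to the first $\lfloor1/(\eta\Lambda)\rfloor$ terms, gives $\operatorname{Var}Z\ge c\eta\Lambda^{-4}=c\eta^{1.12}$. The variable $Z$ is an affine function of independent Bernoulli$(\rho)$ variables. By (T4), $|Z|\ge c\eta^{0.56}>2\eta^{0.7}$ with constant probability. So the exit has constant probability. \qed

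\section{Proof of Proposition \ref{prop:trap}}\label{app:trap}

Change signs so that all $y_j\ge0$. The vectors $x_j^\perp=x_j-y_jw^*$ remain independent standard Gaussians on the orthogonal complement of $w^*$, independent of the labels. Let $i,i'$ index the two largest labels. With probability at least $1-C/d$,
\[
\sqrt{\log n}\le y_{i'}\le y_i\le3\sqrt{\log n},\qquad d/2\le\|x_i^\perp\|^2,\|x_{i'}^\perp\|^2\le2d,\qquad\frac1n\sum_jy_j^4\le4 .
\]
Set $w_0=w^*-2y_ix_i^\perp/\|x_i^\perp\|^2$ and $r=\|w_0-w^*\|$. Then $r^2\le C\log n/d$ and $x_i^\top w_0=-y_i$, so sample $i$ has zero loss at $w_0$.

Given the labels and $x_i^\perp$, the variables $u_j=x_j^\top(w_0-w^*)$, $j\ne i$, are independent $\mathcal N(0,r^2)$. Sample $j$ has loss $\frac14u_j^2(u_j+2y_j)^2\le\frac12u_j^4+2y_j^2u_j^2$. By Chebyshev's inequality and a Gaussian tail bound, with probability at least $1-C/d$ we have $L(w_0)\le Cr^2$ and $|u_{i'}|<1$. When $n\le cd\log d$ with $c$ small, this gives
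\[
L(w_0)<\ell:=\frac{\log^2n}{4n},\qquad x_i^\top w_0<0<x_{i'}^\top w_0 .
\]

Let $\mathcal T$ be the component of $\{L<\ell\}$ containing $w_0$. On each of the hyperplanes $x_i^\top w=0$ and $x_{i'}^\top w=0$, we have $L\ge\ell$. Hence $x_i^\top w<0<x_{i'}^\top w$ throughout $\mathcal T$. For $w\in\mathcal T$ this gives
\[
|x_i^\top(w-w^*)|\ge\sqrt{\log n},\qquad|x_{i'}^\top(w+w^*)|\ge\sqrt{\log n}.
\]
Since $\|x_i\|^2,\|x_{i'}\|^2\le3d$, the bound on $\dist(w)$ follows. Finally, $L$ is almost surely coercive, so it attains its minimum over $\mathcal T$. This is the spurious local minimizer mentioned in Section \ref{sec:trap}. \qed

\section{Technical Toolbox}\label{app:tools}

We use four standard facts. In (T2) and (T3), $C$ is an absolute constant and $n\ge d$.

\begin{enumerate}
\item[(T1)] Let $Z\in\RR^{s\times d}$ have independent $\mathcal N(0,1)$ entries. With probability at least $1-2e^{-t^2/2}$, every eigenvalue of $(ZZ^\top)^{1/2}$ lies within $\sqrt s+t$ of $\sqrt d$ \cite[Corollary 5.35]{V}. For $s>d$ the lower bound is trivial.

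\item[(T2)] Let $Z_1,\dots,Z_n\in\RR^d$ be i.i.d.\ with sub-Gaussian norm at most $B$. With probability at least $1-e^{-3d}$,
\[
\Big\|\frac1n\sum_jZ_jZ_j^\top-\EE Z_1Z_1^\top\Big\|\le CB^2\sqrt{d/n}.
\]
This is Bernstein's inequality on a net; see \cite[Theorem 5.39 and Remark 5.40]{V}.

\item[(T3)] Let $\psi(z,y)$ be bounded by $B$ and $B$-Lipschitz in $z$. Under Assumption \ref{ass}, with probability at least $1-e^{-d}$,
\[
\sup_{\|w\|\le R}\Big|\frac1n\sum_j\psi(x_j^\top w,y_j)-\EE\psi(x_1^\top w,y_1)\Big|\le CB(R+1)\sqrt{d/n}.
\]
This follows from symmetrization, the contraction principle \cite[Theorem 4.12]{LT} and the bounded differences inequality.

\item[(T4)] If $Z$ is an affine function of independent Bernoulli$(\rho)$ variables, then expanding the fourth power gives $\EE Z^4\le C_\rho(\EE Z^2)^2$. By the Paley--Zygmund inequality, $\PP\big(Z^2\ge\frac12\EE Z^2\big)\ge1/(4C_\rho)$.
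\end{enumerate}

\end{document}
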